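# Turing patterns under exponential growth/shrinkage: the sharp nonlinear threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a small disturbance produces a Turing pattern in a two-component system whose domain grows or shrinks exponentially at rate $r$. For $r\neq0$ there is no Turing bifurcation: if the diluted kinetics are stable, the homogeneous state is nonlinearly stable for all diffusion coefficients. A pattern therefore needs a seed of finite size. As $r\to0$, the largest linear gain is $e^{S/|r|}$ and the critical seed has size $e^{-\Sigma/|r|}$, to exponential order, with explicit exponents $S<\Sigma\le2S$. We prove this on large domains, provided one quadratic coefficient is nonzero, in every dimension $N\ge2$ and on growing intervals whose unstable band spans an octave. In the other one-dimensional cases we locate the exponent within a factor smaller than two. The Brusselator serves as an example.

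## I. Presentation

On a fixed domain, four inequalities decide whether arbitrarily small disturbances develop into a pattern. Ledesma-Durán [1,2] proposed their analogue for evolving domains from the change of shape of a potential function, and tested it numerically. As noted in [1], those conditions are approximate, and neither necessary nor sufficient.

Other approaches use slow-growth asymptotics [3], Lyapunov exponents [4], the history of transient growth [5], and differential inequalities sufficient for the transient growth of a mode [6]. All these criteria are formulated for the linearized equation. On a fixed domain the linearization does govern the nonlinear onset [7]. We show that on an exponentially evolving domain it can overestimate the required disturbance by an exponentially large factor, and we find the correct threshold.

The mechanism is as follows. Each Fourier mode drifts through the unstable band once and is amplified by a factor $G$. Two modes of amplitude $a$ that leave the band can create a mode of amplitude $a^2$ at its entrance. Successive peaks then obey $a\mapsto Ga^2$, and increase if the first peak exceeds $G^{-1}$. This suggests a critical seed $G^{-2}$, whereas linear theory gives $G^{-1}$. Section III proves this, and gives the correction needed when the entrance is out of reach.

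The recycling of transient growth by a nonlinearity is an idea from shear flows [8]. The closest work we know in pattern formation is that of Asch, Avery, Cortez and Scheel [9], who use spatio-temporal resonances to predict the delay of a slowly crossed Eckhaus instability. Frequency doubling of fully developed patterns was found in [10].

### A. Homogeneous state and perturbations

Take a periodic box in $\mathbb R^N$ of side $Le^{rt}$, and label points by their initial position $\xi$. The reaction–diffusion–dilution system is [1,10]

$$\partial_t\mathbf c+Nr\,\mathbf c=e^{-2rt}D\Delta_\xi\mathbf c+\mathbf f(\mathbf c),\tag{1}$$

where $D=\operatorname{diag}(d_u,d_v)$ is positive and $\mathbf f$ is real analytic. Ref. [1] treats $N=1$. A constant homogeneous state satisfies $\mathbf f(\mathbf c_r)=Nr\,\mathbf c_r$. With $M_r=\mathbf f'(\mathbf c_r)-NrI$, the perturbation $w=\mathbf c-\mathbf c_r$ obeys

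$$\partial_tw=e^{-2rt}D\Delta_\xi w+M_rw+F_r(w),\qquad F_r(w)=\sum_{j\ge2}Q_{j,r}(w,\dots,w),\tag{2}$$

where $Q_{j,r}=\mathbf f^{(j)}(\mathbf c_r)/j!$.

We measure $w$ by the sum of its Fourier amplitudes, $\|w\|=\sum_\kappa|\hat w_\kappa|\ge\sup|w|$, where $\kappa\in(2\pi/L)\mathbb Z^N$. The mode $\kappa$ has actual wavenumber $k(t)=|\kappa|e^{-rt}$. Let $U_\kappa(t,s)$ be the propagator of $\zeta'=(M_r-k(t)^2D)\zeta$, and $U(t,s)$ that of the whole linear equation. If $\omega\ge|M_r|$ and $d=\min(d_u,d_v)$, differentiating $|\zeta|^2$ gives

$$|U_\kappa(t,s)|\le\exp\int_s^t(\omega-dk^2)\,dt'.\tag{3}$$

The norm is submultiplicative, so there are $C_1$ and $\eta_0\in(0,1]$ such that

$$\|F_r(w)\|\le C_1\|w\|^2\quad\text{for }\|w\|\le2\eta_0.\tag{4}$$

By the contraction principle, real or complex solutions exist as long as $\|w\|<2\eta_0$, and depend holomorphically on their initial data.

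Inequality (4) also holds for $\|w\|_t=\sum\rho_t(\kappa)|\hat w_\kappa|$ whenever the weight is bounded, continuous in $t$, and satisfies $1\le\rho_t(\kappa+\kappa')\le\rho_t(\kappa)\rho_t(\kappa')$. For such norms,

$$\|U(t,s)v\|_t\le Ce^{-2\gamma(t-s)}\|v\|_s\ \text{ for all }v\quad\Longrightarrow\quad\|w(t)\|_t\le Ce^{-\gamma t}\|w(0)\|_0,\tag{5}$$

provided $\|w(0)\|_0$ is below a constant depending only on $C,C_1,\gamma,\eta_0$. Indeed, while $\|w\|_t\le\min(\eta_0,\gamma/(CC_1))$, the Duhamel formula and Gronwall's inequality give the conclusion, which in turn preserves this smallness.

Section II builds the exponents $S$ and $\Sigma$ from the fixed-domain dispersion relation. Section III proves the conditions for an evolving domain, Section IV applies them to the Brusselator, and Section V discusses their scope.

## II. Turing conditions on a fixed domain and the accumulated gain

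### A. Analysis in terms of eigenvalues

Let $\mathbf f(\mathbf c_0)=0$, $J=\mathbf f'(\mathbf c_0)$ and $\sigma_{DJ}=j_{11}d_v+j_{22}d_u$. The classical Turing conditions are

$$\operatorname{tr}J<0,\qquad\det J>0,\qquad\sigma_{DJ}>0,\qquad\sigma_{DJ}^2>4\det D\det J.\tag{6}$$

Let $\lambda(k)$ be the largest real part of an eigenvalue of $J-k^2D$. Under (6), it is positive in the band $(k_-,k_+)$ and negative outside the closed band, where

$$k_\pm^2=\frac{\sigma_{DJ}\pm\sqrt{\sigma_{DJ}^2-4\det D\det J}}{2\det D}.$$

On the closed band the trace is negative and the determinant is nonpositive. The eigenvalues are therefore real and distinct on a slightly larger compact interval $\mathcal I\subset(0,\infty)$. There we choose smooth real right and left eigenvectors $\mathbf e(k)$ and $\mathbf e^*(k)$ for $\lambda(k)$, with $\mathbf e^*\cdot\mathbf e=1$.

For small $|r|$, we take $\mathbf c_r$ on the branch through $\mathbf c_0$. Then $M_r=J+O(r)$, and the constants in (3) and (4) are uniform in $r$.

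### B. Analysis in terms of the accumulated gain

A mode enters the band at $k_{\rm in}$ and leaves at $k_{\rm out}$. These are $k_+$ and $k_-$ for growth, and $k_-$ and $k_+$ for shrinkage. Write $x^\pm=\max(\pm x,0)$ and define

$$S=\int_{k_-}^{k_+}\lambda(k)\frac{dk}{k},\qquad
\Lambda(k)=\begin{cases}\int_k^\infty\lambda^+(y)\,dy/y,&r>0,\\[2pt]\int_0^k\lambda^+(y)\,dy/y,&r<0.\end{cases}$$

Then $0\le\Lambda\le S$. In the slow time $\tau=|r|t$, every mode satisfies

$$\frac{d}{d\tau}\Lambda(k)=\lambda^+(k).\tag{7}$$

The most efficient interaction will merge two parent modes of wavenumber $k_{\rm par}$ into one of wavenumber $k_{\rm new}$. There are two cases.

* **Triad case:** shrinkage, or growth with $k_+\le2k_-$. Set
$$k_{\rm par}=k_{\rm out},\qquad k_{\rm new}=k_{\rm in},\qquad\Sigma=2S.$$
* **Doubling case:** growth with $k_+>2k_-$. Let $k_*$ solve $\lambda(2k_*)=2\lambda(k_*)>0$, and set
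$$k_{\rm par}=k_*,\qquad k_{\rm new}=2k_*,\qquad\Sigma=2\Lambda(k_*)-\Lambda(2k_*).$$

The strength of this interaction is

$$\Gamma=\mathbf e^*(k_{\rm new})\cdot Q_{2,0}\big(\mathbf e(k_{\rm par}),\mathbf e(k_{\rm par})\big).$$

For $j\ge2$ wave vectors, put

$$W(\mathbf k_1,\dots,\mathbf k_j)=\sum_i\Lambda(|\mathbf k_i|)-\Lambda(|\mathbf k_1+\dots+\mathbf k_j|).$$

**Lemma 1.** *In the doubling case $k_*$ exists, is unique, and $S<\Sigma<2S$. In both cases $W\le(j-1)\Sigma$. Equality requires $j=2$ and:*

* *in the triad case, $\Lambda(|\mathbf k_1|)=\Lambda(|\mathbf k_2|)=S$ and $\Lambda(|\mathbf k_1+\mathbf k_2|)=0$;*
* *in the doubling case, $|\mathbf k_1|=|\mathbf k_2|=k_*$ and $|\mathbf k_1+\mathbf k_2|=2k_*$.*

*Proof.* For $j=2$ the triad case follows from $0\le\Lambda\le S$.

In the doubling case let $h=-\Lambda'=\lambda^+/k$. If $h(k)=a>0$, then $ak$ is an eigenvalue of $J-k^2D$, so

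$$(\det D)k^4+a(\operatorname{tr}D)k^3+(a^2-\sigma_{DJ})k^2-a(\operatorname{tr}J)k+\det J=0.$$

Only the middle coefficient can be negative. By Descartes' rule, $h$ takes each positive value at most twice. Since $h(k_\pm)=0$, the intermediate value theorem then gives

$$h(y)>\min\{h(x),h(z)\}\quad\text{for }k_-<x<y<z<k_+.\tag{8}$$

Suppose two points $x<x'$ both satisfy $h(k)=h(2k)>0$. Applied to $x<x'<2x'$, (8) gives $h(x')>h(x)$. Applied to $x<2x<2x'$, it gives the opposite inequality. Hence there is at most one $k_*$.

Now maximize $H(x,y)=\Lambda(x)+\Lambda(y)-\Lambda(x+y)$ over $x,y\ge0$. Outside $(0,k_+)^2$ we have $H\le S$, whereas $H(k_-,k_-)>S$. So a maximum exists, exceeds $S$, and satisfies $h(x)=h(y)=h(x+y)$.

If this common value were zero, then $x,y\le k_-$. This would give $x+y<k_+$, hence $x+y\le k_-$ and $H=S$, a contradiction. The common value is therefore positive and is taken at most twice, which forces $x=y=k_*$. The maximum is $\Sigma$, and $\Sigma<2S$ because $\Lambda(k_*)<S$.

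Since $\Lambda$ is nonincreasing, $W(\mathbf k_1,\mathbf k_2)\le H(|\mathbf k_1|,|\mathbf k_2|)\le\Sigma$. The equality statement follows because $\Lambda$ is strictly decreasing near $2k_*$.

For $j\ge3$, in either case, $W=\sum_{i=2}^jW(\mathbf k_1+\dots+\mathbf k_{i-1},\mathbf k_i)$. Equality in the first two terms would impose incompatible conditions on $|\mathbf k_1+\mathbf k_2|$. ∎

## III. Turing conditions for exponential growth/shrinkage

### A. Absence of a bifurcation

That individual modes grow only transiently is stressed in [5,6]. The following uniform, nonlinear version is elementary. It needs neither (6) nor small $|r|$.

**Result 1.** *Let $r\ne0$, $\det M_r>0$ and $\operatorname{tr}M_r<0$. For every $D$ there are $\delta,C,\gamma>0$, independent of $L$, such that $\|w(0)\|\le\delta$ implies $\|w(t)\|\le Ce^{-\gamma t}\|w(0)\|$.*

*Proof.* A strict quadratic Lyapunov function for $M_r$ remains one for $M_r-k^2D$ when $k\le k_1$, for some $k_1>0$. By (3), modes also decay at a uniform rate when $k\ge k_2$, for some $k_2>k_1$. Each mode crosses $[k_1,k_2]$ at most once, in a time at most $\log(k_2/k_1)/|r|$, and (3) bounds its growth during the crossing. Thus $|U_\kappa(t,s)|\le Ce^{-2\gamma(t-s)}$ for all $\kappa$, and (5) applies. ∎

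For $N=1$ these hypotheses are conditions S1 and S2 of [1]. The homogeneous state is therefore asymptotically stable throughout the Turing region proposed there, except at $r=0$. Any condition for the emergence of a pattern must involve the size of the disturbance.

### B. The threshold

We say that a solution *reaches amplitude $\eta$* if $|\hat w_\kappa(t)|\ge\eta$ for some $\kappa\ne0$ and some $t$.

**Result 2.** *Assume (6), fix the sign of $r$, and let $\alpha>0$. The constants below do not depend on $r$.*

**(a)** *There are $r_0,\gamma>0$ such that, for $0<|r|\le r_0$ and every $L$,*

$$\|w(0)\|\le e^{-(\Sigma+\alpha)/|r|}\quad\Longrightarrow\quad\|w(t)\|\le e^{(S+\alpha/2)/|r|}e^{-\gamma t}\|w(0)\|\quad\text{for all }t\ge0.$$

*In particular, these disturbances stay exponentially small.*

**(b)** *Suppose $\Gamma\ne0$. Suppose also that $N\ge2$, or that $r>0$ and $k_+\ge2k_-$. There are $\eta,T,L_0,r_0>0$ such that, for $L\ge L_0$ and $0<|r|\le r_0$, some real disturbance with*

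$$\|w(0)\|\le e^{-(\Sigma-\alpha)/|r|}$$

*reaches amplitude $\eta$ by time $T/|r|$.*

**(c)** *Under the hypotheses of (b), fix $L\ge L_0$. Draw $\phi$ uniformly from the unit ball of the real trigonometric polynomials with $0<|\kappa|\le2k_+$. With probability tending to one as $r\to0$, some seed $z\phi$ with $0\le z\le e^{-(\Sigma-\alpha)/|r|}$ reaches an amplitude $\eta(L)>0$.*

**(d)** *For every $N$ and $\Gamma$, the conclusions of (b) and (c) hold with $S$ in place of $\Sigma$. If $N=1$ and either $r<0$ or $k_+<2k_-$, then (a) holds with some $\Sigma_1<2S$ in place of $\Sigma$.*

Part (c) shows that the threshold applies to typical seed shapes. Part (d) shows that the geometric hypothesis in (b) cannot be removed. The proof occupies Subsections C–F.

### C. Linear modes

We need two estimates of a standard type for slowly varying systems (compare [11]). Put $\bar\lambda=\max(\lambda,-1)$.

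**Lemma 2.** *(i) For each $\theta>0$ there is $C$ such that, for small $|r|$ and all $\kappa$ and $s\le t$,*

$$|U_\kappa(t,s)|\le C\exp\int_s^t(\bar\lambda(k)+\theta)\,dt'.$$

*(ii) Fix $\tau_0>0$. If $k$ stays in $\mathcal I$ during $[s,t]$ and $t-s\ge\tau_0/|r|$, then, uniformly,*

$$U_\kappa(t,s)=\mu\,e^{\int_s^t\lambda(k)dt'}\Big[\mathbf e(k(t))\,\mathbf e^*(k(s))^T+O(r)\Big],\qquad C^{-1}\le\mu\le C.$$

*Proof.* (i) Choose $\bar k$ with $\omega-d\bar k^2\le-1$. While $k\ge\bar k$, use (3). Since $k(t)$ is monotone, it remains to treat one time interval on which $k\le\bar k$.

For these $k$, Schur triangularization gives $|e^{t(J-k^2D)}|\le C(1+t)e^{t\lambda(k)}$. Fix $t_0$ with $C(1+t_0)\le e^{\theta t_0/2}$. Over an interval of length $t_0$, the matrix $M_r-k(t)^2D$ differs by $O(r)$ from a frozen matrix $J-k^2D$. For small $|r|$, the claimed bound thus holds on each such interval with constant $1$. Multiply these bounds, and absorb the last incomplete interval in $C$.

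(ii) Let $V(k)$ be a smooth real eigenvector matrix with first column $\mathbf e$. The first row of $V^{-1}$ is then $\mathbf e^{*T}$. The variable $y=e^{-\int_s^t\lambda}V^{-1}\zeta$ satisfies

$$y'=\big[\operatorname{diag}(0,-g(t))+E(t)\big]y,\qquad g\ge g_0>0,\qquad|E|\le C|r|.$$

The time spent in $\mathcal I$ is at most $C/|r|$, so $|y(s)|=1$ implies $|y|\le C$. The second equation gives $|y_2(t')|\le e^{-g_0(t'-s)}+C|r|$. The first then gives $y_1(t)=\mu y_1(s)+O(r)$, with $\mu=\exp\int_s^tE_{11}$. Finally, $y_2(t)=O(r)$ because $t-s\ge\tau_0/|r|$. ∎

### D. Stability below the threshold

We use a time-dependent Fourier weight that absorbs the worst cascade, a device familiar from [12].

*Proof of Result 2(a).* Define $\Lambda_\theta$ like $\Lambda$, with $(\bar\lambda+2\theta)^+$ in place of $\lambda^+$. For small $\theta$ this integrand has compact support in $(0,\infty)$, and $0\le\Lambda_\theta-\Lambda\le\alpha/4$. Along every mode,

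$$\bar\lambda(k)+2\theta\le\frac d{d\tau}\Lambda_\theta(k).\tag{9}$$

Take the weight

$$\rho_t(\kappa)=\exp\frac{\Sigma+\alpha/2-\Lambda_\theta(|\kappa|e^{-rt})}{|r|}.$$

Lemma 1 with $j=2$ shows that it is submultiplicative. Moreover,

$$1\le e^{(\Sigma-S+\alpha/4)/|r|}\le\rho_t\le e^{(\Sigma+\alpha/2)/|r|}.\tag{10}$$

By (9) and Lemma 2(i), $\|U(t,s)v\|_t\le Ce^{-\theta(t-s)}\|v\|_s$, with $C$ independent of $r$ and $L$. The data in (a) satisfy $\|w(0)\|_0\le e^{-\alpha/(2|r|)}$, so (5) applies for small $|r|$. Using (10), we obtain

$$\|w(t)\|\le Ce^{(S+\alpha/4)/|r|}e^{-\theta t/2}\|w(0)\|,$$

which implies (a). ∎

*Proof of the second statement of Result 2(d).* Here $N=1$ and $k_{\rm in}\notin\{0,2k_{\rm out}\}$. Choose $\nu\in(0,k_-)$ so small that no sum or difference of two numbers within $\nu$ of $k_{\rm out}$ has modulus within $\nu$ of $k_{\rm in}$.

Let $\psi$ be smooth, monotone, and zero within distance $\nu/2$ of the band. At distance at least $\nu$ from the band, let it equal $1$ on the entrance side and $-1$ on the exit side. For $0<a<S$, the function $\Lambda+a\psi$ takes values in $[0,S]$. It is bounded away from $S$ where $|k-k_{\rm out}|\ge\nu$, and away from $0$ where $|k-k_{\rm in}|\ge\nu$. By the choice of $\nu$, its two-mode function $W$ is bounded by some $\Sigma_1\in[S,2S)$.

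On the compact support of $\psi'$ we have $\bar\lambda<0$. So for a fixed small $a$ and all small $\theta$, inequality (9) also holds for $\Lambda_\theta+a\psi$. Repeat the preceding proof with this function and with $\Sigma_1$. ∎

### E. The cascade

Let $w(z,t)=\sum_{p\ge1}z^pw_p(t)$ be the solution with initial value $z\phi$. As in proofs of ill-posedness [13], we look for one very large Taylor coefficient. The main task is to exclude cancellations among its terms.

**Lemma 3.** *Assume the hypotheses of Result 2(b). Let $p=2^n$ with $n\ge1$, and let $\theta>0$. There is $T$, depending on $n$, with the following property. For all large $L$ there is a real $\phi$, independent of $|r|$, with $\|\phi\|=1$ and at most $2p$ modes, all in $0<|\kappa|\le2k_+$, such that*

$$\Xi_r(\phi):=\mathbf e^*(k_{\rm out})\cdot w_p(T/|r|)\big|_{\xi=0}$$

*satisfies, for small $|r|$ uniformly in $L$,*

$$|\Xi_r(\phi)|\ge\exp\frac{S+(p-1)\Sigma-\theta}{|r|}.\tag{11}$$

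*Proof.* Set $T=T_0+(n-1)T_1+T_2$, where

$$T_0=\Big|\log\frac{k_{\rm in}}{k_{\rm par}}\Big|,\qquad T_1=\Big|\log\frac{k_{\rm new}}{k_{\rm par}}\Big|,\qquad T_2=\Big|\log\frac{k_{\rm new}}{k_{\rm out}}\Big|$$

are all positive. We take $\phi=\mathbf e(k_{\rm in})\sum_{\kappa\in K}e^{i\kappa\cdot\xi}$, for a set $K=-K$ of at most $2p$ vectors chosen in Step 3. Normalizing $\phi$ changes only a constant factor.

*Step 1: histories.* The Duhamel formula gives $w_1=U(t,0)\phi$ and, for $q\ge2$,

$$w_q(t)=\int_0^tU(t,s)\sum_{j\ge2}\ \sum_{q_1+\dots+q_j=q}Q_{j,r}(w_{q_1},\dots,w_{q_j})(s)\,ds.$$

Iteration expresses $w_p$ through finitely many ordered trees with $p$ leaves. Each vertex $v$ merges $j_v\ge2$ incoming edges into one outgoing edge.

A *history* consists of such a tree, a wave vector on each leaf, and an ordered assignment of slow times $\tau_v$ to the vertices. Leaf edges start at $\tau=0$ and the root edge ends at $T$. Each outgoing edge carries the sum of the incoming wave vectors. Then

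$$\Xi_r(\phi)=\sum_{\text{trees}}\ \sum_{\text{leaf vectors in }K}\int Y\prod_v\frac{d\tau_v}{|r|}.\tag{12}$$

The real number $Y$ is obtained by putting $\mathbf e(k_{\rm in})$ at each leaf, $U_\kappa$ on each edge and $Q_{j_v,r}$ at each vertex, and pairing the result with $\mathbf e^*(k_{\rm out})$.

Define the gain of a history by $G=\sum_{\rm edges}\int\bar\lambda(k)\,d\tau$. There are at most $2p-1$ edges, each lasting at most $T$. Lemma 2(i) therefore gives, for every $\theta'>0$ and small $|r|$,

$$|Y|\le Ce^{(G+\theta')/|r|}.\tag{13}$$

*Step 2: optimal histories.* Let $G_0=S+(p-1)\Sigma$. Integrate (7) along each edge and use $\sum_v(j_v-1)=p-1$. This yields

$$G_0-G=\big[S-\Lambda(k_{\rm end})\big]+\sum_{\rm leaves}\Lambda(|\kappa|)+\sum_v\big[(j_v-1)\Sigma-W_v\big]+\sum_{\rm edges}\int\bar\lambda^-\,d\tau.\tag{14}$$

Here $k_{\rm end}$ is the final wavenumber of the root, and $W_v$ is $W$ evaluated on the actual wave vectors entering $v$.

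By Lemma 1 every term in (14) is nonnegative. If $G=G_0$, every vertex realizes equality in that lemma, and no edge spends positive time outside the closed band. The tree is then binary, and:

* each leaf edge runs from $k_{\rm in}$ to $k_{\rm par}$;
* each inner edge runs from $k_{\rm new}$ to $k_{\rm par}$;
* the root edge runs from $k_{\rm new}$ to $k_{\rm out}$.

Conversely, any history of this form has $G=G_0$.

*Step 3: an optimal history exists.* Every vector of length $k_{\rm new}$ is a sum of two vectors of length $k_{\rm par}$. For $N\ge2$ this holds because $k_{\rm new}\le2k_{\rm par}$. For $N=1$ the hypothesis gives $k_{\rm new}=2k_{\rm par}$.

Start from an actual wave vector of length $k_{\rm new}$ at slow time $T-T_2$, and split it in this way. Follow both parents backwards for a time $T_1$, after which they have length $k_{\rm new}$, and split them again. After $n$ rounds of splitting, follow the $p$ vectors back for a time $T_0$. They reach $\tau=0$ with length $k_{\rm in}$.

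Let $K$ consist of a nearest lattice point to each of these $p$ vectors, together with the negatives of those points.

*Step 4: nearly optimal histories have one sign.* Allow arbitrary leaf vectors with $|\kappa|\le2k_+$. The histories then form a compact set, independent of $|r|$ and $L$, on which $G$ is continuous. For small $\vartheta\in(0,\theta)$, every history with $G\ge G_0-\vartheta$ is thus close to an optimal one. In particular it is binary, and its edges stay in $\mathcal I$ and have durations bounded below.

Apply Lemma 2(ii) to each edge of such a history. The factors $\mu$ are positive and bounded below. Each of the $p-1$ vertices contributes a factor close to $\Gamma$. The pairings at the leaves and at the root are close to $1$. Hence, for small $\vartheta$ and $|r|$,

$$Y/\Gamma^{p-1}\ge C^{-1}e^{G/|r|}\qquad\text{whenever }G\ge G_0-\vartheta.\tag{15}$$

*Step 5: summation.* For large $L$, the rounded history of Step 3 has $G\ge G_0-\vartheta/2$ on a fixed neighbourhood of its vertex times. By (15), the histories with $G\ge G_0-\vartheta$ cannot cancel one another. Together they contribute at least $C^{-1}e^{(G_0-\vartheta/2)/|r|}$ to (12) in modulus.

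By (13) with $\theta'=\vartheta/4$, all other histories contribute at most $C|r|^{1-p}e^{(G_0-3\vartheta/4)/|r|}$. This is negligible in comparison, and (11) follows. ∎

### F. From a Taylor coefficient to a pattern

A large Taylor coefficient shows only that some *complex* solution becomes large. The next lemma produces a real one, with an amplitude independent of $r$. It combines Grenier's observation that high orders outrun the linear growth rate [14] with a choice of time as in Pliss's lemma [15].

**Lemma 4.** *Given $\beta>0$ and an integer $m$, there is $\eta>0$ with the following property, for all small $|r|$ and all $L$. Let $\phi$ be real, with zero mean, at most $m$ modes and $\|\phi\|\le1$. If $w_p(t_f)\ne0$, then for some real $z$ with*

$$0\le z\le e^{\beta t_f}\|w_p(t_f)\|^{-1/p},$$

*the solution starting from $z\phi$ reaches amplitude $\eta$ by time $t_f$.*

*Proof.* The matrices $M_r$ are uniformly stable. So as long as $\|w\|\le\eta_0$, the Duhamel formula bounds the spatial mean of $w$ by $C\eta_0^2$. Reduce $\eta_0$ so that this is at most $\eta_0/4$.

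*Choice of time.* Let $R(t)>0$ be the largest radius such that $\|w(z,s)\|\le\eta_0$ for all complex $|z|\le R(t)$ and all $s\le t$. The Schwarz lemma gives

$$\|w(z,s)\|\le\eta_0|z|/R(t)\qquad(s\le t,\ |z|\le R(t)).\tag{16}$$

The function $R$ is nonincreasing. It is right-continuous, because by (16) any smaller radius remains admissible slightly beyond $t$. Thus $e^{-\beta t}/R(t)$ is upper semicontinuous, and attains its maximum on $[0,t_f]$ at some $t_1$. With $R_1=R(t_1)$,

$$R(s)\ge R_1e^{\beta(t_1-s)}\quad(s\le t_1),\qquad R_1\le e^{\beta t_f}R(t_f)\le e^{\beta t_f}\|w_p(t_f)\|^{-1/p}.\tag{17}$$

The last inequality is Cauchy's estimate.

By maximality of $R_1$, the norm $\eta_0$ is attained for some $|z_1|\le R_1$ at some time $s\le t_1$. Inequalities (16) and (17) exclude $s<t_1$. Hence $\|w(z_1,t_1)\|=\eta_0$.

*High orders are small.* Let $\Pi_P$ denote the Taylor remainder in $z$ after degree $P\ge1$. The function $F_r(w(z,s))$ is holomorphic and bounded by $C_1\eta_0^2$ on $|z|\le R(s)$. By the Lebesgue bound for Fourier partial sums, its remainder is at most $C\log(P+1)$ on that disc.

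This remainder vanishes to order $P+1$ at $z=0$. By the Schwarz lemma and (17), it is at most $C\log(P+1)e^{-\beta(P+1)(t_1-s)}$ on $|z|\le R_1$. The Duhamel formula and (3) now give, for $\beta(P+1)>\omega$,

$$\|\Pi_Pw(z_1,t_1)\|\le\frac{C\log(P+1)}{\beta(P+1)-\omega}.$$

Fix $P=P(\beta)$ so that this is at most $\eta_0/4$.

*Return to real data.* After removing the mean and the remainder from $w(z_1,t_1)$, we are left with at most $Pm^P$ terms, of total norm at least $\eta_0/2$. So for some $\kappa\ne0$, the function $g(y)=\hat w_\kappa(R_1y,t_1)$ has a Taylor coefficient of degree at most $P$ and of modulus at least $\eta_0/(2Pm^P)$. It is also holomorphic and bounded by $\eta_0$ on the unit disc.

By Montel's theorem, the functions with these properties form a compact family. None vanishes identically on $[0,1/2]$. Therefore $\max_{[0,1/2]}|g|\ge\eta(\beta,m)>0$. Take $z=R_1y$ at a maximizing $y$, and use (17). ∎

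*Proof of Result 2(b).* Choose $p=2^n$ with $(\Sigma-S)/p\le\alpha/4$. Apply Lemma 3 with $\theta=\alpha/4$, and then Lemma 4 with $t_f=T/|r|$, $\beta=\alpha/(4T)$ and $m=2p$. The resulting seed has size at most $Ce^{-(\Sigma-3\alpha/4)/|r|}$, which gives (b) for small $|r|$. ∎

*Proof of Result 2(c).* On the finite-dimensional space of shapes, $\Xi_r$ is a real polynomial of degree $p$. Its maximum modulus on the unit ball satisfies (11).

Polynomials of degree at most $p$ with maximum modulus one form a compact family, and each vanishes only on a null set. Consequently the probability that $|\Xi_r(\phi)|\le|r|\max|\Xi_r|$ tends to zero. For every other $\phi$, the proof of (b) applies, with $m$ depending on $L$ and with a harmless extra factor $|r|^{-1/p}$. ∎

*Proof of the first statement of Result 2(d).* Take $T=\log(k_+/k_-)$, and $\phi$ proportional to $\mathbf e(k_{\rm in})\cos(\kappa\cdot\xi)$ with $|\kappa|$ close to $k_{\rm in}$. Lemma 2(ii) gives (11) with $p=1$. Continue as for (b) and (c). ∎

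### G. Turing conditions in terms of the original system

Let $\delta$ be the admissible size of the disturbances, and let $r\to0$ with $\chi=|r|\log(1/\delta)>0$ fixed. Under the hypotheses of Result 2(b), patterns can emerge on large domains if

$$\boxed{\ |r|\log(1/\delta)<\Sigma\ }\tag{18}$$

and cannot emerge under the opposite strict inequality. Table I collects the exponents, which depend only on $J$ and $D$.

| Domain | Band | Threshold exponent |
|---|---|---|
| Shrinking, $N\ge2$ | any | $2S$ |
| Growing, $N\ge2$ | $k_+<2k_-$ | $2S$ |
| Growing, $N\ge1$ | $k_+=2k_-$ | $2S$ |
| Growing, $N\ge1$ | $k_+>2k_-$ | $2\Lambda(k_*)-\Lambda(2k_*)\in(S,2S)$ |
| $N=1$ | remaining cases | between $S$ and some $\Sigma_1<2S$ |

*Table I. Threshold exponents under (6). The exact values assume $\Gamma\neq0$. Linear theory gives $S$ in every row.*

If instead $\lambda(k)<0$ for all $k\ge0$, the proof of Lemma 2(i) gives uniform decay. By (5), all disturbances below a size independent of small $r$ then die out.

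## IV. The Brusselator example

### A. Fixed point and quadratic coupling

Take

$$\mathbf f=(A-(B+1)c_u+c_u^2c_v,\ Bc_u-c_u^2c_v)^T,\qquad D=\operatorname{diag}(\sigma,1).$$

Then $\mathbf c_0=(A,B/A)^T$ and

$$J=\begin{pmatrix}B-1&A^2\\-B&-A^2\end{pmatrix},\qquad\det(J-k^2D)=\sigma k^4-(B-1-\sigma A^2)k^2+A^2.$$

Conditions (6) read $B_T<B<1+A^2$, where $B_T=(1+A\sqrt\sigma)^2$. They force $\sigma<1$.

Put $y=k^2+\lambda(k)$, which is positive on the closed band. We may take $\mathbf e=(y+A^2,-B)^T$ and $\mathbf e^*\propto(y+A^2,A^2)^T$. Then

$$Q_{2,0}(\mathbf e,\mathbf e)=\frac BA(y^2-A^4)\begin{pmatrix}1\\-1\end{pmatrix},\qquad\mathbf e^*\cdot\begin{pmatrix}1\\-1\end{pmatrix}\propto y.$$

Thus $\Gamma=0$ only if $y(k_{\rm par})=A^2$.

This never happens for $A\le1$. At $k=A$ the determinant equals $A^2(2+2\sigma A^2-B)>0$, so $A$ lies outside the closed band. Since $A^2<A/\sqrt\sigma=k_-k_+$, it lies below the band. Hence $y(k_{\rm par})\ge k_-^2>A^2$.

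### B. Turing space

The roots of the determinant satisfy

$$\frac{k_+}{k_-}+\frac{k_-}{k_+}=\frac{B-1-\sigma A^2}{A\sqrt\sigma}.$$

So $k_+\ge2k_-$ exactly when $B\ge B_2:=B_T+A\sqrt\sigma/2$.

For the values $A=1$ and $\sigma=0.1$ used in [1], we have $B_T\approx1.732$ and $B_2\approx1.891$. The threshold is exact on a growing interval for $B_2\le B<2$. For $N\ge2$ it is exact on the whole range $B_T<B<2$, for both signs of $r$. In these dimensions growth and shrinkage have the same exponent up to $B_2$. Beyond $B_2$, shrinkage needs an exponentially smaller seed.

As $B\downarrow B_T$, the band concentrates at $k^2=A/\sqrt\sigma$. On it, $\lambda$ is asymptotic to the determinant divided by the trace:

$$\lambda\sim\frac{\sigma(k^2-k_-^2)(k_+^2-k^2)}{(1-\sigma)(A^2+A/\sqrt\sigma)},\qquad k_+^2-k_-^2\sim\frac2\sigma\sqrt{A\sqrt\sigma\,(B-B_T)}.$$

Integration gives

$$S\sim s_0(B-B_T)^{3/2},\qquad s_0=\frac{2}{3(1-\sigma)(1+A\sqrt\sigma)\sqrt{A\sqrt\sigma}},$$

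with $s_0\approx1.00$ for the values above. Take $A\le1$, let $r\to0$ at fixed $\chi$, and then let $\chi$ be small. For $N\ge2$, the boundary of the region (18) is

$$B-B_T\sim\left(\frac{|r|\log(1/\delta)}{2s_0}\right)^{2/3}.\tag{19}$$

For $N=1$ it lies asymptotically between this value and $2^{2/3}$ times this value.

In the same limit, the conditions of [1] reduce to the classical ones. They therefore include the range $0<\Sigma(B)<\chi$, in which Result 2(a) shows that every disturbance of size $\delta$ stays exponentially small.

## V. Discussion and conclusions

Under exponential growth or shrinkage, the Turing bifurcation is replaced by a threshold in the size of the disturbance. Condition (18) gives this threshold for the full nonlinear system. In the cases covered by Result 2(b), it is necessary and sufficient as $r\to0$, apart from the case of equality. Since $\Sigma>S$ there, even an exact computation of the linear amplification would give the wrong exponent.

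Few passages through the band are needed to see the difference. By Lemmas 3 and 4, $n$ rounds of interaction already achieve every exponent below $\Sigma-2^{-n}(\Sigma-S)$. In the triad case a single round gives $3S/2$.

Result 2 has three limitations. It is asymptotic in $r$ and does not determine prefactors. Its amplitude $\eta$ is independent of $r$ but may depend on the tolerance $\alpha$, and it says nothing about the pattern that is finally selected. Finally, on a shrinking interval, and on a growing interval with $k_+<2k_-$, we have only bounded the exponent. Its exact value in those cases, and when $\Gamma=0$, remains open.
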